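# Krylov-type equations in the negative cone: sharp existence, and failure of the σ_k-Yamabe problem on closed manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prescribe a linear combination of the σ_l-curvatures of the modified Schouten tensor −A^τ on a closed manifold. For τ<1 we prove that a smooth solution exists if and only if a subsolution exists. The coefficients may vanish, and the conformal class need not be k-admissible. We then prove that existence fails at τ=1, for all n≥3 and 2≤k≤n: every negatively k-admissible metric is a C¹-limit of negatively k-admissible metrics whose conformal classes contain no C¹ viscosity solution. In particular, the σ_k-Yamabe problem in the negative cone has no classical solution in general. This answers a question of Li and Nguyen.

## 1. Introduction

Let $M$ be a closed connected manifold of dimension $n\ge3$, and let $2\le k\le n$. Put
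$$S^\tau_g=-A^\tau_g=-\frac1{n-2}\Big(\mathrm{Ric}_g-\frac{\tau R_g}{2(n-1)}\,g\Big),\qquad S_g=S^1_g .$$
Let $\sigma_0=1$ and $\Gamma_j=\{\sigma_1>0,\dots,\sigma_j>0\}$. We apply these to symmetric matrices through their eigenvalues. Given $a_l\in C^\infty(M)$, we seek a conformal metric $\hat g\in[g]$ with
$$\sigma_k(\lambda)=\sum_{l=0}^{k-1}a_l(x)\,\sigma_l(\lambda),\qquad \lambda=\lambda(\hat g^{-1}S^\tau_{\hat g})\in\Gamma_{k-1}.\tag{1}$$
A *subsolution* is a $C^2$ metric satisfying (1) with $\ge$ in place of the equality. A metric $g$ is *admissible* if $g^{-1}S^\tau_g\in\Gamma_k$ everywhere.

### Previous results

For admissible $g$, equation (1) is known to be solvable in the following cases.

* Gursky–Viaclovsky [GV]: $\tau<1$ and $\sigma_k=f>0$.
* Chen–Guo–He [CGH]: $\tau=0$, $k\ge3$ and $\sigma_k+\alpha\sigma_{k-1}=f$, where either $\alpha\le0<f$, or $\alpha<0$ and $f\equiv0$.
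* Chen–He [CH]: $\tau<1$, $a_0,\dots,a_{k-2}>0$ and $a_{k-1}$ arbitrary.
* Xiang–Xiong [XX]: $\tau<1$, $k=n$ and $\sigma_n+\alpha\sigma_{n-1}=f(\sigma_{n-1}+\alpha\sigma_{n-2})$, with $\alpha\ge0$ and $f>0$.

Yuan [Y] showed that certain weakly admissible metrics, such as those of quasi-negative Ricci curvature, are conformal to admissible ones.

The endpoint $\tau=1$ contains the $\sigma_k$-Yamabe problem in the negative cone, $\sigma_k(-A_{\hat g})=\mathrm{const}$. The second derivative estimate for it has been missing since [V1, GV]. Sheng–Trudinger–Wang [STW] gave local counterexamples to that estimate, and Viaclovsky [V2, §10] noted that no global counterexample was known.

Li and Nguyen [LN, Theorem 1.5], building on [GV], proved that a Lipschitz viscosity solution exists for every admissible $g$. They asked whether such a solution can fail to be $C^2$ [LN, Question 1.12]. Singular solutions and obstructions to smoothness are known locally and for problems with boundary [LN, LNX, FG, DN]. To my knowledge the question has remained open on closed manifolds, where the admissible metric itself supplies a smooth subsolution.

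### New results

We use two hypotheses on the coefficients.

**(H)** At each point, $a_0,\dots,a_{k-2}\ge0$, and at least one of $a_0,\dots,a_{k-1}$ is positive.

**(H⁺)** (H) holds and $a_{k-1}\ge0$.

All four cases listed above satisfy (H). Both cases of [CGH] satisfy (H⁺).

**Theorem A.** *Let $\tau<1$ and assume (H). Then (1) has a smooth solution in $[g]$ if and only if it has a subsolution in $[g]$. In that case there is a solution that dominates every subsolution, and under (H⁺) the solution is unique. In particular:*

1. *If $g$ is admissible, (1) has a smooth solution.*
2. *Suppose $g^{-1}S^\tau_g\in\Gamma_{k-1}$ and $\sigma_k(g^{-1}S_g^\tau)<0$ everywhere, and let $\alpha,f>0$. There is $t^*\in(0,\infty)$ such that $\sigma_k+\alpha\sigma_{k-1}=tf$ is solvable in $\Gamma_{k-1}$ for $0<t<t^*$ and not for $t>t^*$.*

In case 2 the class $[g]$ contains no admissible metric, by the maximum principle. An example, for $\tau=0$ and $3\le k<n$, is the product of a closed hyperbolic $(k-1)$-manifold with a large round sphere.

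Now let $\tau=1$ and assume (H⁺). For $N\in\Gamma_k$, let $F(x,N)$ be the unique $s>0$ with
$$\sigma_k(N)=\sum_l a_l(x)\,s^{k-l}\sigma_l(N).$$
Put $F(x,N)=0$ for $N\notin\Gamma_k$, and write $F[g]=F(x,g^{-1}S_g)$. Then (1) reads $F[\hat g]=1$.

A continuous function $w$ satisfies $F[e^{2w}h]\ge c$ in the *viscosity sense* if $F[e^{2\varphi}h](x)\ge c$ whenever a $C^2$ function $\varphi$ touches $w$ from above at $x$. The reverse inequality is defined by touching from below. Classical solutions are viscosity solutions.

**Theorem B.** *Let $\tau=1$, assume (H⁺), and let $g$ be a smooth admissible metric. Every $C^1$-neighbourhood of $g$ contains a smooth admissible metric $h$ with the following property. There is $\varepsilon>0$ such that no $w\in C^1(M)$ satisfies*
$$e^{-\varepsilon}\le F[e^{2w}h]\le e^{\varepsilon}$$
*in the viscosity sense. In particular, (1) has no $C^2$ solution in $[h]$.*

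So the restriction $\tau<1$ in Theorem A is sharp, for every equation satisfying (H⁺) and on every manifold that carries an admissible metric. Taking $a_0$ constant and the other coefficients zero, and using [LN, Theorem 1.5], we answer the question of Li and Nguyen.

**Corollary C.** *Let $n\ge3$ and $2\le k\le n$. Suppose the closed manifold $M^n$ has a metric with $\lambda(-A)\in\Gamma_k$; for example, $M$ may be hyperbolic. Then it has a smooth metric $h$ with $\lambda(-A_h)\in\Gamma_k$ for which the problem $\sigma_k(-A_{\hat h})=1$, $\lambda(-A_{\hat h})\in\Gamma_k$, $\hat h\in[h]$ has a Lipschitz viscosity solution but no $C^1$ viscosity solution.*

### Method and credits

For Theorem B we construct a multivalued local solution with a small swallowtail (§5). We implant it in $M$ and make it an approximate solution everywhere by rapid oscillations of the metric (§4, §6). A mountain pass argument shows that it cannot coexist with a $C^1$ solution (§7).

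The local model is inspired by the Heinz–Lewy type examples of [STW], and the use of a non-smoothable kink by Loeper [Loe]. The oscillations follow Nash [N], and Lemma 2 is an analogue of Lohkamp's theorem on decreasing scalar curvature [Loh]. Min-max for generating functions comes from symplectic topology [Vi]. Morse index obstructions to admissibility appear in [FG].

## 2. Algebraic preliminaries

For a coefficient vector $a$ satisfying (H), put
$$P_a=\sigma_k-\sum_l a_l\sigma_l,\qquad G_a=P_a/\sigma_{k-1},\qquad E_a=\{N\in\Gamma_{k-1}:P_a(N)\ge0\}.$$
We often use that $t\mapsto P_a(N+t\,\xi\otimes\xi)$ is affine. The concavity of $G_a$ used below is due to Guan–Zhang [GZ].

**Lemma 1.**

(a) *$E_a$ is closed, convex, and stable under adding nonnegative matrices. On $E_a$, $\sigma_{k-1}$ has a positive lower bound, locally uniformly in $a$. The interior of $E_a$ is $E_a^\circ=\Gamma_{k-1}\cap\{P_a>0\}$. A connected subset of $\{P_a>0\}$ that meets $E_a$ lies in $E_a^\circ$.*

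(b) *The function $d_a(N)=\max\{t:N-tI\in E_a\}$ is concave and nondecreasing, and $d_a(N+tI)=d_a(N)+t$. If $b$ also satisfies (H), then*
$$|d_a(N)-d_b(N)|\le C(n,k)\big(|a-b|^{1/k}+|a-b|\big).$$

(c) *Under (H⁺) we have $E_a\subset\Gamma_k$. The associated function $F_a$ satisfies $\{F_a\ge s\}=sE_a$ and $\{F_a>s\}=sE_a^\circ$ for $s>0$. It is continuous, nondecreasing and 1-homogeneous. On $\Gamma_k$ it is smooth and concave, with positive definite derivative. If $e^{-\eta}a_l\le b_l\le e^\eta a_l$ for all $l$, then $e^{-\eta}F_a\le F_b\le e^\eta F_a$.*

*Proof.* The quotient $\sigma_j/\sigma_{j-1}$ is concave on $\Gamma_{j-1}$ [HS]. Being homogeneous, it is superadditive. So adding a matrix $X\ge tI\ge0$ increases it by at least $t(n-j+1)/j$.

For $l\le k-2$, the function $(\sigma_{k-1}/\sigma_l)^{1/(k-1-l)}$ is a geometric mean of such quotients. Hence $-\sigma_l/\sigma_{k-1}$ is concave and nondecreasing on $\Gamma_{k-1}$. Thus $G_a$ is concave there, and
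$$G_a(N+X)\ge G_a(N)+t/k\qquad\text{if }X\ge tI\ge0.\tag{2}$$

(a) If $r=\sigma_{k-1}^{1/(k-1)}\le1$, Maclaurin's inequalities give
$$G_a\le Cr-a_{k-1}-(Cr)^{-1}\sum_{l\le k-2}a_l .$$
By (H), this is negative for small $r$, locally uniformly in $a$. This proves the lower bound on $\sigma_{k-1}$, and hence closedness. The rest follows from concavity and (2), since $P_a=0$ on $\partial E_a$.

(b) Only the last inequality needs proof. For $N\in E_a$ and $t>0$ we have $(\sigma_l/\sigma_{k-1})(N+tI)\le Ct^{l-k+1}$. Therefore
$$G_b(N+tI)\ge t/k-C|a-b|(1+t^{1-k}).$$
This is nonnegative for $t=C'(|a-b|^{1/k}+|a-b|)$. Now exchange $a$ and $b$.

(c) On $\Gamma_{k-1}$, the function $s\mapsto\sum a_ls^{k-l}\sigma_l(N)$ increases from $0$ to $\infty$ with positive derivative. This gives $E_a\subset\Gamma_k$, the description of the level sets, smoothness, and the last assertion. Continuity, monotonicity and concavity then follow from (a) and homogeneity. The derivative of $\sigma_k/\sigma_{k-1}$ is positive definite on $\Gamma_k$ by Newton's inequality. Hence so are those of $G_a$ and $F_a$. ∎

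## 3. Proof of Theorem A

With $\kappa=(1-\tau)/(n-2)>0$, we have
$$V[u]:=S^\tau_{e^{2u}g}=\nabla^2u+\kappa\,\Delta u\,g+\tfrac{2-\tau}2|du|^2g-du\otimes du+S^\tau_g .$$
Put $a^z_l=e^{2(k-l)z}a_l$ and $H(x,z,V)=d_{a^z(x)}(g^{-1}V)$. The metric $e^{2u}g$ is a solution exactly when $H(x,u,V[u])=0$, and a subsolution exactly when $H(x,u,V[u])\ge0$.

By (2) and the implicit function theorem, $H$ is smooth. Adding $X\ge0$ to $\nabla^2u$ increases $H$ by an amount between $\kappa\operatorname{tr}X$ and $(1+\kappa)\operatorname{tr}X$. So the operator is concave and uniformly elliptic.

By Lemma 1(a), there is a constant $\bar u$ with $H(x,z,S^\tau_g)<0$ for all $z\ge\bar u$. Looking at a maximum point shows that every subsolution $\underline u$ satisfies $\underline u<\bar u$.

**A bound on $H_z$.** Implicit differentiation and (2) give $|H_z|\le C\sum_l|a_l^z|\,\sigma_l/\sigma_{k-1}$, evaluated at a point of $\partial E_{a^z}$. If $\sigma_k/\sigma_{k-1}\le1$ there, the equation $G_{a^z}=0$ bounds this sum by $1+2|a^z_{k-1}|$. Otherwise Newton's inequalities give $\sigma_l/\sigma_{k-1}\le1$ for all $l\le k-1$. Hence there is $\Lambda>0$ with $|H_z|\le\Lambda$ for all $z\le\bar u$ and all $x,V$.

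**An auxiliary equation.** For $z\in C^\infty(M)$ and $s\in[0,1]$, consider
$$sH(x,z,V[u])+(1-s)\Delta u=\Lambda(u-z).\tag{3}$$
We use two standard interior estimates.

* (Krylov–Safonov estimate with quadratic growth [T].) If $|a^{ij}u_{ij}|\le C_0(1+|Du|^2)$ with $a^{ij}$ measurable and uniformly elliptic, then $u$ has a $C^\gamma$ bound. The exponent and the bound depend only on $n$, $C_0$, the ellipticity constants and $\sup|u|$.
* (Evans–Krylov–Caffarelli [CC, Theorems 6.6 and 8.1].) Let $\mathcal H(y,X)$ be concave and uniformly elliptic in $X$, with $|\mathcal H(y,0)|\le C_0$ and $|\mathcal H(y,X)-\mathcal H(y',X)|\le C_0|y-y'|^{\gamma'}(1+|X|)$. Then bounded solutions of $\mathcal H(y,D^2u)=0$ have a $C^{2,\beta}$ bound for some $\beta>0$.

The maximum principle bounds a solution $u$ of (3) in terms of $\sup|z|$. The first estimate then bounds $\|u\|_{C^\gamma}$, with $\gamma$ and the bound depending on $z$ only through $\sup|z|$.

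We next bound $\|u\|_{C^{2,\beta}}$ in terms of $\|z\|_{C^\gamma}$. Suppose $K=\max(|du|+|\nabla^2u|^{1/2})$ is large. In normal coordinates at a maximum point, put $\hat u(y)=u(y/K)-u(0)$. Then $\hat u$ is bounded in $C^2(B_1)$.

Divide (3) by $K^2$ and regard $\hat u$ and $D\hat u$ as given Lipschitz functions. By Lemma 1(b), the second estimate applies with $\gamma'=\gamma/k$, uniformly in $K$. So $\hat u$ is bounded in $C^{2,\beta}(B_{1/2})$. On the other hand,
$$|\hat u|\le CK^{-\gamma},\qquad |D\hat u(0)|+|D^2\hat u(0)|^{1/2}=1.$$
By interpolation, $K\le C$. The second estimate now bounds $\|u\|_{C^{2,\beta}}$.

The linearization of (3) is elliptic with zeroth order coefficient $-\Lambda$, so it is invertible. The continuity method and Schauder theory give a smooth solution at $s=1$.

**Iteration.** Let $u_0=\bar u$, and let $u_{j+1}$ solve (3) with $s=1$ and $z=u_j$. Since $H+\Lambda z$ is nondecreasing in $z\le\bar u$, we have the following comparison. If $z\le z'\le\bar u$ and
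$$H(x,z,V[u])\ge\Lambda(u-z),\qquad H(x,z',V[u'])\le\Lambda(u'-z'),$$
then $u\le u'$. Indeed, $V[u]\le V[u']$ at a maximum point of $u-u'$.

By induction, $\underline u\le u_{j+1}\le u_j\le\bar u$ for every subsolution $\underline u$. If a subsolution exists, the $u_j$ are therefore bounded in $C^0$, then in $C^\gamma$, and then in $C^{2,\beta}$. Their limit solves $H(x,u,V[u])=0$, is smooth, and dominates all subsolutions. The converse is trivial.

Under (H⁺), solutions satisfy $F_{a(x)}(g^{-1}V[u])=e^{2u}$. Comparing two solutions at the extrema of their difference gives uniqueness.

For statement 1, a small constant multiple of $g$ is a subsolution.

For statement 2, a large constant multiple of $g$ is a subsolution for small $t$, and a solution for one value of $t$ is a subsolution for all smaller values. At a maximum point of a solution $u$, with $r=e^{-2u}$,
$$tf\le r^k\sigma_k(g^{-1}S^\tau_g)+\alpha r^{k-1}\sigma_{k-1}(g^{-1}S^\tau_g).$$
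The right side is bounded above independently of $r>0$, so $t^*<\infty$. ∎

## 4. Lowering the curvature

From now on $\tau=1$ and (H⁺) holds. All cutoff functions take values in $[0,1]$.

**Lemma 2.** *Let $g$ be smooth and admissible, let $\theta\ge0$ be continuous, let $\mathcal O$ be an open neighbourhood of $\operatorname{supp}\theta$, and let $\eta>0$. There are smooth admissible metrics $h$, arbitrarily $C^1$-close to $g$ and equal to $g$ outside $\mathcal O$, with*
$$|\log F[h]-\log F[g]+\theta|<\eta .$$

*Proof.* Split $\theta$ by a partition of unity and treat the pieces one after another. We may thus assume that $\mathcal O$ lies in a coordinate chart. Choose an orthonormal coframe with $e^1=dx_1/|dx_1|$, and put $T=e^2\otimes e^2-e^3\otimes e^3$. For each $x$, let
$$K_x=\big\{(b,\gamma)\in\mathbb R^2:\ F(x,\,S_g+bT+\gamma\,e^1\otimes e^1)\ge e^{-\theta(x)}F[g](x)\big\}.$$
This set is closed, convex and contains the origin. Since $|N|<\operatorname{tr}N$ on $\Gamma_2$, we have $\gamma\ge|b|-C$ on $K_x$.

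By the strict monotonicity in Lemma 1(c), $K_x$ is the epigraph of a convex function $\gamma_x$ on an open interval $J_x\ni0$, and equality holds in the definition of $K_x$ on the graph. For the same reason, $\{(x,b):b\in J_x\}$ is open and $\gamma_x(b)$ is continuous on it. Also $\gamma_x(0)\le0$, with equality if $\theta(x)=0$.

Since $P_a$ is affine in rank-one directions, $\gamma_x$ is a rational function. Since $K_x$ is closed, $\gamma_x$ has a pole at each finite endpoint of $J_x$. Together with $\gamma_x\ge|b|-C$, this shows that $\gamma_x$ is not affine. It is therefore strictly convex.

It follows that
$$r\longmapsto\int_0^{2\pi}\gamma_x(r\cos t)\,dt,\qquad 0\le r<\operatorname{dist}(0,\partial J_x)\le\infty,$$
is strictly increasing. It is nonpositive at $r=0$. It tends to $+\infty$ at the right endpoint, by the pole if that endpoint is finite and by the linear growth otherwise. Its unique zero $r(x)$ is continuous in $x$ and vanishes where $\theta=0$.

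Put $b(x,t)=r(x)\cos t$ and $\gamma(x,t)=\gamma_x(b(x,t))$. These functions are continuous and periodic with mean zero in $t$, and they vanish where $\theta=0$. Replace them by uniformly close smooth functions with mean zero in $t$ and compact $x$-support in $\mathcal O$. Let $\varphi,\psi$ be the periodic mean-zero solutions of $\varphi_{tt}=b$ and $\psi_{tt}=\gamma$. Set
$$h_j=g+\frac{2}{j^2|dx_1|^2}\Big((n-2)\,\varphi(x,jx_1)\,T+\psi(x,jx_1)\,g\Big).$$
Then $h_j\to g$ in $C^1$, with bounded second derivatives.

The tensor $T$ is trace-free and annihilates $\nabla x_1$. So, up to $O(1/j)$, the first term changes the Ricci tensor by $-(n-2)bT$ and does not change the scalar curvature. The second term is conformal. Therefore
$$S_{h_j}=S_g+b(x,jx_1)\,T+\gamma(x,jx_1)\,e^1\otimes e^1+O(1/j).$$
The lemma follows for large $j$, by continuity of $F$. ∎

## 5. A multivalued local solution

Choose $o\in M$ near which each $a_l$ is either positive or identically zero. Any point outside the nowhere dense sets $\partial\{a_l>0\}$ will do. Fix normal coordinates $x$ for $g$ at $o$, and write $B_r=\{|x|<r\}$. For conformally flat metrics,
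$$S_{e^{2u}|dx|^2}=W[u]:=D^2u+Q(Du),\qquad Q(q)=\tfrac12|q|^2I-q\otimes q .$$

Let $\tilde a_l$ be the Taylor polynomial of $a_l$ of degree $4k+10$. Near $0$, $\tilde a$ satisfies (H⁺). Denote the corresponding objects by $\tilde P(x,N)$, $\tilde E_x$ and $\tilde F(x,N)$. By Lemma 1(c),
$$e^{-C|x|^{4k+11}}F\le\tilde F\le e^{C|x|^{4k+11}}F.\tag{4}$$
Define the polynomial $\Pi$ by
$$\tilde P(x,N+t\,\zeta\otimes\zeta)=\tilde P(x,N)+t\,\Pi(x,N,\zeta).$$

**Lemma 3.** *There is a matrix $N_0=\operatorname{diag}(0,\mu_2,\dots,\mu_n)$ with the following properties.*

(a) *At $(0,N_0,e_1)$ we have $\tilde P<0$ and $\Pi=0$. The derivatives $\pi_\alpha=\partial\Pi/\partial N_{\alpha\alpha}$ there satisfy $\pi_1=0$, $\pi_2>0$, and $\pi_\alpha\ge0$ for $\alpha\ge3$.*

(b) *There is $t_0$ such that, for $(x,N,\zeta)$ near $(0,N_0,e_1)$ and $t\ge t_0$, the inequality $\tilde P(x,N+t\zeta\otimes\zeta)\ge0$ implies $N+t\zeta\otimes\zeta\in\tilde E_x$.*

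*Proof.* For eigenvalues $(\lambda_1,\lambda_2,\nu)$ with $\nu\in\mathbb R^{n-2}$, we have
$$\tilde P=\mathsf A\lambda_1\lambda_2-\mathsf B(\lambda_1+\lambda_2)-\mathsf C,$$
where, with $\sigma_j=\sigma_j(\nu)$ and $\sigma_j=0$ for $j<0$,
$$\mathsf A=\sigma_{k-2}-\sum\tilde a_l\sigma_{l-2},\qquad \mathsf B=\sum\tilde a_l\sigma_{l-1}-\sigma_{k-1},\qquad \mathsf C=\sum\tilde a_l\sigma_l-\sigma_k .$$
Let $\nu_0$ have $k-2$ entries equal to a large number and all other entries zero. At $(0,\nu_0)$ we have $\mathsf A>0$, and $\mathsf B,\mathsf C$ are nonnegative and not both zero. So for $(x,\nu)$ near $(0,\nu_0)$,
$$\tilde P=\mathsf A\big[(\lambda_1-b)(\lambda_2-b)-b'\big],\qquad b=\mathsf B/\mathsf A,\quad b'=b^2+\mathsf C/\mathsf A>0,$$
and $\sigma_j(\nu)>0$ for $0\le j\le k-2$.

For such $(x,\nu)$, the planar region $\{\lambda_1>b,\ \tilde P>0\}$ is connected. For large $t$ it contains $(t,t,\nu)$, which lies in $\Gamma_k$. By Lemma 1(a), the region and its closure $\{\lambda_1>b,\ \tilde P\ge0\}$ lie in $\tilde E_x$.

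Take $N_0=\operatorname{diag}(0,b,\nu_0)$, with $b$ evaluated at $(0,\nu_0)$. As $t\to\infty$ and $(N,\zeta)\to(N_0,e_1)$, one eigenvalue of $N+t\zeta\otimes\zeta$ tends to $+\infty$ and the others tend to $(b,\nu_0)$. This proves (b).

At $(0,N_0,e_1)$ we have $\tilde P=-\mathsf Ab'<0$, $\Pi=\mathsf Ab-\mathsf B=0$, $\pi_1=0$ and $\pi_2=\mathsf A$. At the points $(t,\,b+b'/(t-b),\,\nu_0)\in\partial\tilde E_0$ we have $\partial\tilde P/\partial\lambda_\alpha\ge0$. Dividing by $t$ and letting $t\to\infty$ gives $\pi_\alpha\ge0$. ∎

Fix a constant $c>0$. We apply a partial Legendre transform to the equation $\tilde F(x,W[u])=ce^{2u}$. Write $x=(x_1,x')$, $x'=(x_2,x'')$ and $y=(p,x')$. For a function $U(y)$, put
$$\Phi(x,p)=px_1-U(p,x'),\qquad q=D_x\Phi,\qquad \zeta=D_x\Phi_p=(1,-D_{x'}U_p),$$
$$Y=D_x^2\Phi+Q(q),\qquad s=ce^{2\Phi},\qquad N=Y/s .$$
The critical points of $\Phi(x,\cdot)$ are given by $x_1=U_p$. Where $U_{pp}\ne0$, the critical value is locally a smooth function $u(x)$, and
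$$W[u]=Y+\zeta\otimes\zeta/U_{pp}.$$
The equation $\tilde P(x,W[u]/s)=0$ thus becomes
$$s\,U_{pp}\,\tilde P(x,N)+\Pi(x,N,\zeta)=0\qquad\text{on }\{x_1=U_p\}.\tag{5}$$
This equation also makes sense where $U_{pp}=0$.

**Lemma 4.** *There are $\beta,c_1>0$ and a function $U(y,\eta)$, analytic near the origin, that solves (5) for each value of the parameter $\eta$ and satisfies*
$$U(p,0,\eta)=\beta\Big(\frac{p^4}4-\frac{\eta p^2}2\Big),\qquad U_{pp}\ge c_1|y|^2-\beta\eta.\tag{6}$$
*At $y=0$, $\eta=0$ we have $(x,N,\zeta,q)=(0,N_0,e_1,0)$.*

*Proof.* The left side of (5) is an analytic function of $y$ and the 2-jet of $U$. It vanishes at $y=0$ on the jet of $-\frac c2\sum_{\alpha\ge2}\mu_\alpha x_\alpha^2$. Its derivative with respect to $U_{22}$ there is $-\pi_2/c\ne0$. So we can solve for $U_{22}$ and apply the Cauchy–Kovalevskaya theorem, with $\eta$ as an extra variable. On $\{x_2=0\}$ we prescribe
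$$U=\beta\Big(\frac{p^4}4-\frac{\eta p^2}2+\frac{p^2|x''|^2}2\Big)-\frac c2\sum_{\alpha\ge3}\mu_\alpha x_\alpha^2,\qquad U_2=0 .$$

On the axis $x'=0$, $\eta=0$, write $U_{22}=-c\mu_2+\omega(p)$, so that $\omega(0)=0$. On this axis $x=O(p^3)$, $s=c+O(p^4)$, $q=pe_1$, $\zeta=e_1$, and
$$N=N_0+c^{-1}\operatorname{diag}\Big(-\tfrac12p^2,\ \tfrac12p^2-\omega,\ (\tfrac12-\beta)p^2,\dots,(\tfrac12-\beta)p^2\Big)+O(p^4).$$
Substituting in (5) gives
$$\pi_2\,\omega=\Big[\tfrac12\pi_2+(\tfrac12-\beta)\sum_{\alpha\ge3}\pi_\alpha+3c^2\beta\,\tilde P(0,N_0)\Big]p^2+O(|p|^3+\omega^2).$$
Fix $\beta>0$ so small that the bracket is positive. (This is where the sign of the gradient term $Q$ in the negative cone is used.) Then $\omega'(0)=0$ and $\omega''(0)>0$.

Write $U=U|_{x_2=0}+x_2^2\,\Theta$ with $\Theta$ analytic. Then $\Theta_{pp}(0)=\omega''(0)/2>0$, and
$$U_{pp}=\beta(3p^2+|x''|^2-\eta)+x_2^2\,\Theta_{pp}.$$
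This gives (6). ∎

Fix a small $p_*>0$. Extend $U$ from $|p|\le p_*$ to all $p\in\mathbb R$ by interpolating $U_{pp}$ with the constant $1$ and integrating twice in $p$. For small $x'$ and $\eta$, the extension has $U_{pp}$ bounded below by a positive constant on $|p|\ge p_*$.

Let $\rho>0$ be small and set
$$\delta=\rho^{2k+5},\qquad u_\eta(x)=\max_p\Phi(x,p,\eta)\qquad(|x|\le\rho,\ |\eta|\le\delta).$$
Below, $o(\cdot)$ refers to $\rho\to0$, and constants $C$ are independent of $\rho$.

For $x=0$ and $\eta=0$, the only critical point of $\Phi(x,\cdot)$ is $p=0$. So for $|x|\le\rho$, all critical points satisfy $p=o(1)$. At these points (5) holds, and
$$(x,N,\zeta,q,s,U_{pp})=(0,N_0,e_1,0,c,0)+o(1).\tag{7}$$
By Lemma 3(b), at such a critical point,
$$U_{pp}>0\quad\Longrightarrow\quad\tilde F(x,\,Y+\zeta\otimes\zeta/U_{pp})=s.\tag{8}$$

**Lemma 5.** *Let $\rho$ be small. For $\rho/10\le|x|\le\rho$, the function $\Phi(x,\cdot,\delta)$ has a unique critical point, which is a nondegenerate maximum, and $\tilde F(x,W[u_\delta])=ce^{2u_\delta}$. There is $\tilde u\in C^\infty(\bar B_\rho)$ with*
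$$W[\tilde u]\in\Gamma_k,\qquad\tilde u=u_\delta\ \text{ outside }B_{\rho/8},\qquad\tilde u=o(\rho),\qquad D\tilde u=o(1).$$

*Proof.* At a critical point we have $|x_1|=|U_p|\le C|y|$, so $|x|\le C|y|$. On the annulus, (6) therefore gives $U_{pp}\ge\rho^2/C$ at every critical point, for all $|\eta|\le\delta$. So the critical point $p(x,\eta)$ is unique and smooth, and (8) gives the equation.

By (6), $U_{pp}>0$ everywhere when $\eta=-\delta$. Hence $u_{-\delta}$ is smooth on all of $\bar B_\rho$, with $W[u_{-\delta}]\in\Gamma_k$. By (7), each $u_\eta$ has Lipschitz constant $o(1)$. Also $u_\eta(0)=O(\delta^2)$, so $u_\eta=o(\rho)$.

On the annulus, differentiating $x_1=U_p$ gives $|D_xp|\le C\rho^{-2}$ and $|D_x^2p|\le C\rho^{-6}$. Since $\partial_\eta u_\eta=-(\partial_\eta U)(p(x,\eta),x',\eta)$, we get
$$|D^j(u_\delta-u_{-\delta})|\le C\delta\rho^{-3j},\qquad j=0,1,2.$$
Let $\chi\in C_c^\infty(B_{1/8})$ equal $1$ on $B_{1/9}$, and put
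$$\tilde u=\chi(x/\rho)\,u_{-\delta}+(1-\chi(x/\rho))\,u_\delta .$$
On the annulus,
$$|W[\tilde u]-W[u_\delta]|\le C\rho^{2k-1},\qquad|W[u_\delta]|\le C\rho^{-2},\qquad\sigma_k(W[u_\delta])\ge1/C .$$
The last bound follows from the equation, Lemma 1(a) and Maclaurin's inequalities. So $\sigma_k$ changes by only $O(\rho)$ along the segment from $W[u_\delta]$ to $W[\tilde u]$, and it stays positive. Hence $W[\tilde u]\in\Gamma_k$. The remaining properties follow from the bounds above. ∎

## 6. Construction of the metric h

**Step 1: a hyperbolic germ.** This step is an instance of local flexibility [BH]. Let $\phi=-\log(1-|x|^2/4)$ and $g_H=e^{2\phi}|dx|^2$. Then $W[\phi]=\frac12e^{2\phi}I$ and $g_H-g=O(|x|^2)$.

Take logarithmic cutoffs $\chi_j\in C_c^\infty(B_{1/j})$, equal to $1$ near $0$, with $|x||D\chi_j|+|x|^2|D^2\chi_j|\le1/j$. The metrics $g+\chi_j(g_H-g)$ converge to $g$ in $C^1$. On $B_{1/j}$, their tensors $S$ differ from $(1-\chi_j)S_g(0)+\frac12\chi_jI$ by an error that tends to zero. By convexity of $\Gamma_k$, they are admissible for large $j$.

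So we may assume that $g=e^{2\phi}|dx|^2$ on some ball $B_r$ with $r\le1$. Fix $c>0$ such that
$$F[g]\ge c\qquad\text{and}\qquad F(x,I/4)\ge4c\qquad\text{on }M,$$
and apply §5 with this $c$. By (4), we can choose $\varepsilon=C\rho^{4k+11}>0$ such that
$$e^{-\varepsilon/2}F\le\tilde F\le e^{\varepsilon/2}F\ \text{ over }B_\rho,\qquad\varepsilon=o(\delta^2).\tag{9}$$

**Step 2: implanting $\tilde u$.** Fix $\chi_0\in C_c^\infty(B_r)$ equal to $1$ near $0$, and put
$$\psi=\phi+\epsilon_0\,\chi_0\cdot(|x|-\rho/2).$$
Since $|x|$ is convex, $W[\psi]\ge(\frac12-C\epsilon_0)I$ on $B_r\setminus\{0\}$. Fix $\epsilon_0>0$, independent of $\rho$ and as small as we like, such that $W[\psi]\ge I/3$, $e^{2\psi}\le2$ and $2\epsilon_0^2\le1/12$.

For small $\rho$, the function $z=\psi-\tilde u$ on $B_\rho$ satisfies
$$z=\epsilon_0(|x|-\rho/2)+o(\rho),\qquad|Dz|\le2\epsilon_0 .$$
Let $m$ be a smooth convex function with $m(z)=\max(z,0)$ for $|z|\ge\epsilon_0\rho/8$. Put $\hat u=\tilde u+m(z)$ and $t=m'(z)\in[0,1]$. Then $\hat u$ is smooth, equals $\tilde u$ on $B_{\rho/3}$, and equals $\psi$ near $\partial B_\rho$. Since $Q$ is quadratic,
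$$W[\hat u]=(1-t)W[\tilde u]+tW[\psi]+m''\,Dz\otimes Dz-t(1-t)Q(Dz)\ \ge\ (1-t)W[\tilde u]+\tfrac t4I .$$
In particular $W[\hat u]\in\Gamma_k$.

Convexity of $m$ gives $0\le m(z)\le t\rho$. So for small $\rho$ we have $e^{2\hat u}\le(1+t)e^{2\tilde u}$ and $e^{2\tilde u}\le2$. By concavity of $F$, Lemma 5 and (9), on $B_\rho\setminus B_{\rho/8}$ we get
$$F(x,W[\hat u])\ge(1-t)\,ce^{-\varepsilon/2}e^{2\tilde u}+4ct\ge ce^{-\varepsilon/2}e^{2\hat u}.$$

Define $h_0$ to be $e^{2\hat u}|dx|^2$ on $B_\rho$, $e^{2\psi}|dx|^2$ on $B_r\setminus B_\rho$, and $g$ elsewhere. This metric is smooth and admissible, and $\|h_0-g\|_{C^1}\le C\epsilon_0+o(1)$. It satisfies $F[h_0]\ge ce^{-\varepsilon/2}$ outside $B_{\rho/8}$, and $F[h_0]\le ce^{\varepsilon/2}$ on $B_{\rho/3}\setminus B_{\rho/8}$.

**Step 3: lowering the curvature.** Let $\theta=(\log(F[h_0]/c)-\varepsilon/2)_+$ outside $B_{\rho/8}$, and let $\theta=0$ on $B_{\rho/8}$. This function is continuous and vanishes on $B_{\rho/3}$. Lemma 2 gives a smooth admissible metric $h$, arbitrarily $C^1$-close to $h_0$, with
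$$h=e^{2\tilde u}|dx|^2\ \text{ on }B_{\rho/4},\qquad ce^{-\varepsilon}\le F[h]\le ce^{\varepsilon}\ \text{ on }M\setminus B_{\rho/8}.\tag{10}$$
Taking first $\epsilon_0$ and then $\rho$ small puts $h$ in any prescribed $C^1$-neighbourhood of $g$.

## 7. Proof of Theorem B

We show that $h$ and $\varepsilon$ have the required property when $\rho$ is small. Suppose not. After adding a constant, we have $w\in C^1(M)$ with $ce^{-\varepsilon}\le F[e^{2w}h]\le ce^\varepsilon$ in the viscosity sense.

Constant test functions and (10) show that, outside $B_{\rho/8}$,
$$w\le\varepsilon\ \text{ at local maxima of }w,\qquad w\ge-\varepsilon\ \text{ at local minima of }w.\tag{11}$$
By (9) and (10), the function $v=w+\tilde u$ satisfies
$$ce^{2v-2\varepsilon}\le\tilde F(x,W[v])\le ce^{2v+2\varepsilon}\qquad\text{on }B_{\rho/4}\tag{12}$$
in the viscosity sense.

From now on $\Phi$ and $U$ are taken with parameter $\eta=\delta$, and $\Omega=B_{\rho/6}$. Let $\bar p\in C^\infty(M)$ equal the critical point of $\Phi(x,\cdot)$ for $\rho/8\le|x|\le\rho/4$. Let $\chi_1\in C_c^\infty(B_{\rho/4})$ equal $1$ on $\bar\Omega$. On $M\times\mathbb R$ define
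$$\Psi=\chi_1\,(\Phi-\tilde u)-(1-\chi_1)(p-\bar p)^2,\qquad Z=\Psi-w .$$
These functions have three properties.

* $\Psi\to-\infty$ uniformly as $|p|\to\infty$, and $\Psi_p\ne0$ for large $|p|$.
* For $x\notin B_{\rho/8}$, the derivative $\Psi_p$ has the sign of $\bar p-p$. So the only critical point of $\Psi(x,\cdot)$ is its maximum $\bar p(x)$, where $\Psi=0$.
* Over $\bar\Omega$ we have $Z=\Phi-v$.

**Step 1: $Z\le\varepsilon$.** Suppose $\max Z>\varepsilon$. By (11), all maximum points of $Z$ lie over $\bar B_{\rho/8}$. So for small $\kappa>0$, the maximum of $Z+\kappa|x|^2$ on $\bar\Omega\times\mathbb R$ is attained at an interior point $(x_0,p_0)$ where $Z>\varepsilon$. At this point $\Phi_p=0$ and $U_{pp}\ge0$.

Evaluate $q,\zeta,Y,s,N,U_{pp}$ at $(x_0,p_0)$. For any $t$, the function
$$\varphi(x)=\Phi\big(x,\ p_0+t\,\zeta\cdot(x-x_0)\big)+\kappa|x|^2+\text{const}$$
touches $v$ from below at $x_0$. Its gradient there is $q+2\kappa x_0$, and $|Q(q+2\kappa x_0)-Q(q)|\le C\kappa\rho\le\kappa$. Hence
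$$W[\varphi](x_0)\ge Y+\kappa I+(2t-t^2U_{pp})\,\zeta\otimes\zeta .$$

We claim that $\tilde F(x_0,W[\varphi])\ge s$ for a suitable $t$. If $U_{pp}>0$, take $t=1/U_{pp}$ and use (8). If $U_{pp}=0$, then $\Pi(x_0,N,\zeta)=0$ by (5). By (7) and $\sum\pi_\alpha>0$, this gives $\Pi(x_0,N+\kappa I/s,\zeta)>0$. The claim then follows from Lemma 3(b) for large $t$.

Now (12) gives $ce^{2\Phi}=s\le ce^{2v+2\varepsilon}$ at $(x_0,p_0)$. This says $Z(x_0,p_0)\le\varepsilon$, a contradiction.

**Step 2: a low path.** Put
$$\ell=\min\Big\{-2\varepsilon,\ -\max_{M\setminus\Omega}w\Big\}.$$
We claim that there is a path in $M\times\mathbb R$, running from $p=-\infty$ to $p=+\infty$, on which $\sup Z<\ell$.

Suppose first that $\max_{M\setminus\Omega}w>2\varepsilon$. By (11), the maximum of $w$ over $M\setminus B_{\rho/8}$ is attained only on $\partial B_{\rho/8}$, say at $x_*$. Then $Z\le-w(x_*)<\ell$ on the line $\{x_*\}\times\mathbb R$.

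Otherwise $\ell=-2\varepsilon$, and we use the swallowtail. On $\{x'=0\}$, put $p=\delta^{1/2}\hat p$ and $x_1=\beta\delta^{3/2}\hat x$. By (6), for $|p|\le p_*$,
$$\Phi=\beta\delta^2\big(\hat p\hat x-\tfrac14\hat p^4+\tfrac12\hat p^2\big).$$
Consider the path
$$\{\hat x=1,\ \hat p\le0\}\ \cup\ \{|\hat x|\le1,\ \hat p=0\}\ \cup\ \{\hat x=-1,\ \hat p\ge0\},$$
which lies over $\Omega$.

Testing with $\hat p=\pm1$ gives $u_\delta\ge\beta\delta^2(|\hat x|+\frac14)$. On the middle segment, $\Phi=0$. On the two rays, $\Phi\le\beta\delta^2/4$; this remains true for $|p|\ge p_*$, where $\Phi$ decreases as $|p|$ grows. So $\Phi-u_\delta\le-\beta\delta^2/4$ along the whole path.

By Step 1, $u_\delta-v=\max_pZ\le\varepsilon$ on $\Omega$. Hence, by (9),
$$Z\le\varepsilon-\beta\delta^2/4<-2\varepsilon$$
along the path. This proves the claim.

**Step 3: smoothing.** This is the only step that uses $w\in C^1$. We claim that there are smooth functions $w_j\to w$ uniformly on $M$ such that $v_j=w_j+\tilde u$ satisfies
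$$\tilde F(x,W[v_j])\ge ce^{2v_j-4\varepsilon}\qquad\text{at all points of }\Omega\text{ where }|Dv_j|\le1.\tag{13}$$

Fix a small $\kappa>0$. For $x_0\in\bar\Omega$, let
$$\mathcal K=\big\{X:\ \tilde F\big(x_0,\,X+Q(Dv(x_0))+\kappa I\big)\ge ce^{2v(x_0)-3\varepsilon}\big\}.$$
This set is closed, convex, and stable under adding nonnegative matrices. By (12), Lemma 1(c) and the uniform continuity of $v$ and $Dv$ near $\bar\Omega$, there is $r_0>0$, independent of $x_0$, with the following property. Every test function touching $v$ from above at a point of $B_{r_0}(x_0)$ has its Hessian in $\mathcal K$ at that point.

This property passes to the sup-convolutions of $v$ on slightly smaller balls. These are semiconvex, so their distributional Hessians have density in $\mathcal K$ almost everywhere and a nonnegative singular part. By convexity of $\mathcal K$, their mollifications have Hessian in $\mathcal K$. Passing to the limit, the mollification $v^\varrho$ of $v$ at any scale $\varrho<r_0/2$ satisfies $D^2v^\varrho(x_0)\in\mathcal K$.

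Put $v'=v^\varrho+\kappa|x|^2$. Since $Dv^\varrho\to Dv$ uniformly on $\bar\Omega$, for small $\varrho$ we have $|Q(Dv')-Q(Dv)|\le\kappa$ wherever $|Dv'|\le1$. At such points
$$W[v']\ge D^2v^\varrho+Q(Dv)+\kappa I,$$
and so $\tilde F(x,W[v'])\ge ce^{2v-3\varepsilon}$.

Now let $\kappa\to0$ and $\varrho=\varrho(\kappa)\to0$. Outside $\bar\Omega$, patch $v'-\tilde u$ with any smooth uniform approximation of $w$. This proves (13).

**Step 4: a mountain pass point.** Put $Z_j=\Psi-w_j$. For large $j$ there is a number $\ell'$ with
$$\sup_{\text{path}}Z_j<\ell'<\min\Big\{-2\varepsilon,\ -\max_{M\setminus\Omega}w_j\Big\}.$$
Choose $\ell''<\ell'$ below the minimum of $Z_j$ on $M\times\{0\}$. The two ends of the path lie in different components of $\{Z_j\le\ell''\}$, but in the same component of $\{Z_j\le\ell'\}$. The set $\{\ell''\le Z_j\le\ell'\}$ is compact.

If $Z_j$ is a Morse function, it therefore has a critical point of index one with value at most $\ell'$, because only a 1-handle can join two components. In general, approximate $Z_j$ in $C^2$ by Morse functions that agree with it outside a fixed compact set, and pass to the limit. We obtain a critical point $(x,p)$ of $Z_j$ with $Z_j(x,p)\le\ell'$, at which the Hessian has at most one negative eigenvalue.

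At a critical point over $M\setminus\Omega$ we would have $Z_j=-w_j>\ell'$. So $x\in\Omega$. Thus $\Phi_p=0$ and $Dv_j=q$ at our point, and $|q|\le1$ by (7). Put $\hat N=W[v_j](x)/s$. By (13),
$$\tilde F(x,\hat N)\ge e^{-2Z_j-4\varepsilon}>1,\qquad\text{so }\hat N\in\tilde E_x^\circ .$$
The Hessian of $Z_j=\Phi-v_j$ at $(x,p)$ is
$$\mathcal M=\begin{pmatrix}s(N-\hat N)&\zeta\\ \zeta^{T}&-U_{pp}\end{pmatrix}.$$

**Step 5: the contradiction.** If $U_{pp}\ne0$, put $N_1=N+\zeta\otimes\zeta/(sU_{pp})$. Then $\tilde P(x,N_1)=0$ by (5), and $\mathcal M$ is congruent to $s(N_1-\hat N)\oplus(-U_{pp})$. There are three cases.

*Case $U_{pp}>0$.* The last block accounts for the only negative eigenvalue, so $N_1\ge\hat N$. Hence $N_1\in\tilde E_x^\circ$. This contradicts $\tilde P(x,N_1)=0$.

*Case $U_{pp}<0$.* Now $N_1-\hat N$ has at most one negative eigenvalue. So $N_1+\xi\otimes\xi\ge\hat N$ for some vector $\xi$, and $N_1+\xi\otimes\xi\in\tilde E_x^\circ$. The affine function $t\mapsto\tilde P(x,N_1+t\,\xi\otimes\xi)$ vanishes at $t=0$ and is positive at $t=1$. It is therefore positive on $(0,1]$. By Lemma 1(a), $N_1\in\tilde E_x$, and so $\operatorname{tr}N_1>0$. But $U_{pp}\ge-\beta\delta$ and $|\zeta|\ge1$, so for small $\rho$,
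$$\operatorname{tr}N_1\le C-\frac1{s\beta\delta}<0 .$$

*Case $U_{pp}=0$.* Here $\mathcal M$ is congruent to $s(N-\hat N)|_{\zeta^\perp}\oplus\begin{pmatrix}0&1\\1&0\end{pmatrix}$. So $N-\hat N\ge0$ on $\zeta^\perp$. Choose $\kappa>0$ with $\hat N-\kappa I\in\tilde E^\circ_x$. For large $t$ we have $N+t\,\zeta\otimes\zeta\ge\hat N-\kappa I$, and hence $\tilde P(x,N+t\,\zeta\otimes\zeta)>0$. But (5) gives $\Pi(x,N,\zeta)=0$. So, by (7) and Lemma 3(a),
$$\tilde P(x,N+t\,\zeta\otimes\zeta)=\tilde P(x,N)<0 .$$

All three cases are impossible. This proves Theorem B, and with it Corollary C. ∎
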